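# Nice equivalence relations on ${}^\omega\lambda$: the exact hypothesis

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Throughout, $\lambda$ is an uncountable strong limit cardinal of cofinality $\aleph_0$. Two $\omega$-sequences are *neighbours* if they differ in exactly one place. An equivalence relation is *separating* if no two neighbours are equivalent. We ask for which $\lambda$ all definable separating relations on ${}^\omega\lambda$ have many classes.

Say that $E$ has *perfectly many classes* if, for every increasing sequence $\langle\lambda_n:n<\omega\rangle$ of infinite cardinals with limit $\lambda$, some subtree of ${}^{\omega>}\lambda$ isomorphic to $\bigcup_m\prod_{n<m}\lambda_n$ has pairwise inequivalent branches. Such an $E$ has $2^\lambda$ classes. The starting point is the following (see 0.5 for "nice").

**0.1 Theorem** (Shelah [Sh, 3.1, 4.1]).

1) If $\lambda$ is a limit of measurables, or more generally has arbitrarily complete witnesses in the sense of [Sh, 3.2], then every nice separating equivalence relation on ${}^\omega\lambda$ has perfectly many classes.

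2) If some algebra on $\lambda$ with fewer than $\lambda$ functions has no infinite free subset, then some very nice separating equivalence relation has exactly $\lambda$ classes.

There is a wide gap between the two parts. A witness is a highly closed forcing which decides arbitrary colourings of pairs. For $\lambda=\aleph_\omega$, witnesses are obtained in [Sh, 3.5] from infinitely many partially strongly compact cardinals. We replace the hypothesis of 0.1(1) by a necessary and sufficient one.

**0.2 Theorem.** Let $\Gamma$ be an adequate class, for example the $\lambda$-Borel sets or the absolute sets (which include all nice relations). Then the following are equivalent:

- (A) every separating equivalence relation $E\in\Gamma$ on ${}^\omega\lambda$ has perfectly many classes;
- (B) no separating equivalence relation $E\in\Gamma$ on ${}^\omega\lambda$ has exactly $\lambda$ classes;
- (C) there is a $\Gamma$-free sequence (see 0.7).

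**0.3 Theorem.** Let $\Gamma$ be the class of absolute sets.

1) Clause (A) follows from the existence of arbitrarily complete one-dimensional witnesses (see 4.2). This contains 0.1(1).

2) If there is one measurable cardinal, then in a forcing extension $\aleph_\omega$ is strong limit and (A) holds for $\lambda=\aleph_\omega$.

3) The statement "$\aleph_\omega$ is strong limit and satisfies the conclusion of 0.1(1)" is equiconsistent with one measurable cardinal.

The closest later work known to us is by Dimonte and Shi [DS]. They announced Silver's dichotomy at limits of measurables, combining Shelah's theorem with a $G_0$-dichotomy. In §5 we derive Silver's dichotomy from (C), so it too is consistent at $\aleph_\omega$ relative to one measurable. For descriptive set theory at $\lambda$ in general see [DM]. We do not treat the results of [Sh] on cardinals of uncountable cofinality.

In §1 we check that the two classes are adequate. The main point, (C)$\Rightarrow$(A), is in §2; it uses no partition property for pairs. In §3 we prove (B)$\Rightarrow$(C), and (A)$\Rightarrow$(B) is trivial. Theorem 0.3 is proved in §4.

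**0.4 Notation.** Products carry the product of the discrete topologies. A product of $\omega$ nonempty sets of size $\le\lambda$ is regarded as a closed subset of ${}^\omega\lambda$. So is a finite product of such spaces, by interleaving. An *$n$-line* in a product is obtained by fixing all coordinates except the $n$-th. In forcing, $q\le p$ means that $q$ is stronger. $\mathrm{ZFC}^-$ is ZFC without power set, with collection and the well-ordering principle.

**0.5 Definition.**

1) A relation on ${}^\omega\lambda$ is *nice* if, for some model $M$ with universe $\lambda$ and finite vocabulary, it is defined by a sentence about $(M,\eta,\nu)$ in first order logic with inductive definitions. It is *very nice* if the sentence is first order.

2) The *$\lambda$-Borel* sets are generated from the sets $\{\eta:\eta(n)=\alpha\}$ by complements and unions of $\le\lambda$ sets. The *$\lambda$-analytic* sets are the projections of closed subsets of $({}^\omega\lambda)^2$.

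3) A set $B\subseteq{}^\omega\lambda$ is *absolute* if there are $a\subseteq\lambda$ and $\Sigma_1$ formulas $\varphi_0,\varphi_1$ such that, for every $\eta\in{}^\omega\lambda$ and transitive $N\models\mathrm{ZFC}^-$ with $\lambda,a,\eta\in N$,
$$\eta\in B\iff N\models\varphi_1(\eta,a,\lambda)\iff N\models\neg\varphi_0(\eta,a,\lambda).$$

**0.6 Definition.** Let $\Gamma\subseteq\mathcal P({}^\omega\lambda)$. Call $F:{}^\omega\lambda\to{}^\omega\lambda$ a *$\Gamma$-map* if all the sets $\{\eta:F(\eta)(n)=\alpha\}$ are in $\Gamma$. Call $\Gamma$ *adequate* if:

- (a) it contains the $\lambda$-Borel sets and is closed under complements and unions of $\le\lambda$ sets;
- (b) it is closed under preimages by $\Gamma$-maps;
- (c) each $B\in\Gamma$ has *norms* $\rho_i:{}^\omega\lambda\to\mathrm{Ord}$ for $i<\lambda$, which means:
  - each relation $\rho_i(\eta)\le\rho_i(\nu)$ is in $\Gamma$;
  - if $\eta_j\in B$ converge to $\nu$ and each $\langle\rho_i(\eta_j):j<\omega\rangle$ is eventually constant, then $\nu\in B$.

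Clause (c) is Moschovakis's notion of a semiscale [Mo], with $\lambda$ norms.

**0.7 Definition.** A sequence of cardinals $\langle\theta_n,\kappa_n:n<\omega\rangle$ is *$\Gamma$-free* if:

- (a) $\aleph_0\le\theta_n<\kappa_n\le\theta_{n+1}$ and $\sup_n\kappa_n=\lambda$;
- (b) $\prod_n\kappa_n$ is not a union of sets $S_n\in\Gamma$ such that each $S_n$ meets every $n$-line in at most $2^{\theta_n}$ points.

This is a free set property in the style of Sierpiński and Kuratowski. An infinite subsequence of a $\Gamma$-free sequence is $\Gamma$-free, since a cover of the subproduct pulls back under the projection.

## §1 Adequate classes

**1.1 Claim.**

1) The class of $\lambda$-Borel sets is adequate.

2) The class of absolute sets is adequate.

3) Nice relations and $\lambda$-analytic sets are absolute.

*Proof.* 1) Only 0.6(c) needs proof. Fix a construction of $B$; it involves at most $\lambda$ sets. As norms take their characteristic functions and, for each union $\bigcup_\alpha C_\alpha$ in the construction, the function $\min\{\alpha:\eta\in C_\alpha\}$ (with value $\lambda$ off the union).

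Suppose $\eta_j\to\nu$ and all norms stabilize. By induction on the construction, $\nu\in C$ iff $\eta_j\in C$ for all large $j$. At a union this uses that the least index stabilizes.

2) Clause (a) follows by coding $\lambda$ parameters and formulas into one parameter, using $\Sigma_1$ satisfaction and collection. In the same way, if $F$ is a $\Gamma$-map, then the relation $F(\eta)(n)=\alpha$ has one absolute definition. So $F(\eta)$ belongs to each relevant model $N$ and is uniformly $\Sigma_1$ definable there. This gives (b).

For (c), let $a,\varphi_0,\varphi_1$ define $B$. Let $M_\eta$ be the first $L_\gamma[a,\eta]$ with $\gamma>\lambda$ satisfying $(\varphi_0\vee\varphi_1)(\eta,a,\lambda)$. Expand it by its canonical well-ordering, the resulting Skolem functions, and constants for $a$, $\eta$ and all $\alpha\le\lambda$.

If $N$ is as in 0.5(3), then so is $L[a,\eta]^N$. Hence $M_\eta$ exists, belongs to $N$, and is uniformly $\Sigma_1$ definable in $N$. By upward absoluteness to $\mathcal H(\lambda^+)$, we have $M_\eta\models\varphi_1$ iff $\eta\in B$.

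As norms take the truth value in $M_\eta$ of each sentence and the set-theoretic rank of the value of each closed term. Their comparison relations are absolute.

Suppose $\eta_j\in B$, $\eta_j\to\nu$, and these norms stabilize. The theories of the $M_{\eta_j}$ converge to a complete theory with Skolem functions. Its term model is extensional, and the eventual ranks show that it is well-founded. Let $M$ be its transitive collapse.

If the limit theory says that a term belongs to $\alpha\le\lambda$, then the value of the term is eventually one fixed $\beta<\alpha$. So by induction the constant $\alpha$ denotes $\alpha$ in $M$. The other two constants therefore denote $a$ and $\nu$. Thus $\varphi_1(\nu,a,\lambda)$ holds in $M$, hence in $\mathcal H(\lambda^+)$, and $\nu\in B$.

3) Satisfaction and the stages of inductive definitions are computed by absolute recursions, which terminate in any transitive model of $\mathrm{ZFC}^-$. In such a model, every tree on $\lambda$ has either a branch or a rank function. $\square_{1.1}$

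## §2 Positive results

In §2 and §3, $\Gamma$ is adequate. Two sets are *apart* (for $E$) if no member of one is equivalent to a member of the other. The first fact is a variant of the usual proof of the Erdős–Rado theorem.

**2.1 Fact.** Assume $\theta$ is infinite and $h_i:\kappa\to\mathrm{Ord}$ for $i<\theta$. Let $\alpha\preceq\beta$ mean that $h_i(\alpha)\le h_i(\beta)$ for all $i$.

*Then* there is $K\subseteq\kappa$ of size $\le2^\theta$ such that $|\{\alpha\in K:\alpha\preceq\beta\}|\ge\theta$ for every $\beta\in\kappa\setminus K$.

*Proof.* For $\chi$ large take $M\prec\mathcal H(\chi)$ of size $2^\theta$, closed under $\theta$-sequences, with $\kappa,\langle h_i:i<\theta\rangle\in M$. Let $K=M\cap\kappa$.

Given $\beta\in\kappa\setminus K$, let $\gamma_i$ be the least ordinal in $M$ which is $\ge h_i(\beta)$. Let $W$ be the set of $\alpha<\kappa$ such that $h_i(\alpha)\le\gamma_i$ for all $i$, with strict inequality whenever $h_i(\beta)<\gamma_i$. Then $W\in M$ and $\beta\in W\setminus M$. So $|W|>\theta$, and hence $|W\cap M|\ge\theta$. For $\alpha\in W\cap M$ we have $h_i(\alpha)\in M$, so $\alpha\preceq\beta$ by the minimality of the $\gamma_i$. $\square_{2.1}$

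**2.2 Main Claim.** Assume

- (a) $\langle\theta_n,\kappa_n:n<\omega\rangle$ is $\Gamma$-free;
- (b) $E\in\Gamma$ is a separating equivalence relation on $\prod_n\kappa_{2n+1}$.

*Then* there are $D^\xi_n\subseteq\kappa_{2n+1}$ for $\xi<\theta_0$ and $n<\omega$, with $|D^\xi_n|\ge\theta_{2n}$, such that the products $\prod_nD^\xi_n$ are pairwise apart.

*Proof.* Let $\mu=\theta_0$ and $Y=\prod_n\kappa_n$. From each $\eta\in Y$ we attempt a construction of length $\mu$. We then show that few different attempts occur along any line, so by freeness one attempt succeeds.

*Stage A: a preservation property.* Let $\Phi=\prod_n\Phi_n$, where $\Phi_n$ is the set of injections from $\kappa_{2n}$ to $\kappa_{2n+1}$. Put
$$B=\big\{(g,\eta)\in\Phi\times Y:\ \langle g_n(\eta(2n))\rangle_{n<\omega}\text{ and }\langle\eta(2n+1)\rangle_{n<\omega}\text{ are inequivalent}\big\}.$$
Then $B\in\Gamma$. Fix norms $\rho_i$ for $B$. We may assume that $\rho_0$ is $0$ on $B$ and $1$ elsewhere.

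For $\alpha,\beta<\kappa_n$, write $\alpha\le^{g,\eta}_n\beta$ if for all $i<\theta_n$ and all $s\in\prod_{k<n}\kappa_k$,
$$\rho_i\big(g,\ s^\frown\langle\alpha\rangle^\frown\eta{\restriction}(n,\omega)\big)\le\rho_i\big(g,\ s^\frown\langle\beta\rangle^\frown\eta{\restriction}(n,\omega)\big).$$
This preorder depends only on $g$ and $\eta{\restriction}(n,\omega)$.

$(*)_1$ If $(g,\eta)\in B$ and $\nu(n)\le^{g,\eta}_n\eta(n)$ for all $n$, then $(g,\nu)\in B$.

[Why? Let $\eta_j=\nu{\restriction}j\cup\eta{\restriction}[j,\omega)$. Then $\rho_i(g,\eta_{j+1})\le\rho_i(g,\eta_j)$ whenever $i<\theta_j$. The case $i=0$ shows that every $(g,\eta_j)$ is in $B$. Each norm is eventually nonincreasing, hence eventually constant. Now use 0.6(c).]

*Stage B: the attempts.* For every $n$ and every preorder $\preceq$ on $\kappa_n$ defined as in 2.1 from at most $\theta_n$ functions, fix a set $K_n(\preceq)$ as given there for $\theta=\theta_n$.

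For $\eta\in Y$ we define, by recursion on $\xi$, preorders $\preceq^{\xi,\eta}_n$ for $\xi\le\mu$ and members $g^{\xi,\eta}$ of $\Phi$ for $\xi<\mu$. Let
$$\alpha\preceq^{\xi,\eta}_n\beta\iff\alpha\le_n^{g^{\zeta,\eta},\eta}\beta\ \text{ for all }\zeta<\xi.$$
This preorder is defined from at most $\theta_n$ functions. Let $g^{\xi,\eta}_n$ list in increasing order the first $\kappa_{2n}$ members of
$$\big\{\alpha\in K_{2n+1}(\preceq^{\xi,\eta}_{2n+1}):\ \alpha\preceq^{\xi,\eta}_{2n+1}\eta(2n+1)\big\}$$
if there are that many. Otherwise let it be the inclusion map.

$(*)_2$ Each $\eta\mapsto g^{\xi,\eta}$ is a $\Gamma$-map. For each relation $R$ on $\kappa_n$, the set of $\eta$ for which $\preceq^{\xi,\eta}_n$ equals $R$ is in $\Gamma$.

[Why? Use induction on $\xi$. The set in question is a Boolean combination of fewer than $\lambda$ comparisons of norms, evaluated at $\Gamma$-maps of $\eta$. There are fewer than $\lambda$ relations on $\kappa_{2n+1}$, and $g_n^{\xi,\eta}$ is a function of $\preceq^{\xi,\eta}_{2n+1}$ and $\eta(2n+1)$.]

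*Stage C: counting.*

$(*)_3$ As $\eta$ varies over an $m$-line, the sequence $\bar g^\eta=\langle g^{\xi,\eta}:\xi<\mu\rangle$ takes at most $2^{\theta_m}$ values.

[Why? Fix the line and a value of $\bar g^\eta{\restriction}\xi$. These determine $\preceq^{\xi,\eta}_k$ for every $k\ge m$. Consider the possibilities for $g^{\xi,\eta}_n$.

- If $2n+1>m$, it is determined.
- If $2n+1=m$, it is the inclusion map or a function from $\kappa_{m-1}\le\theta_m$ into a determined set of size $\le2^{\theta_m}$.
- If $2n+1<m$, it belongs to $\Phi_n$, which has size $\le2^{\theta_m}$.

So each initial segment has at most $2^{\theta_m}$ possible next terms. Enumerating these, we code the values of $\bar g^\eta$ injectively by functions from $\mu$ to $2^{\theta_m}$. Finally, $\mu\le\theta_m$.]

Let $S_m$ be the set of $\eta\in Y$ such that

- (i) $\eta(m)\in K_m(\preceq^{\xi,\eta}_m)$ for some $\xi\le\mu$, or
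- (ii) $m=1$ and $(g^{\xi,\eta},\eta)\notin B$ for some $\xi<\mu$.

By $(*)_2$, $S_m\in\Gamma$. Fix an $m$-line and a value of $\bar g^\eta$. The sets in (i) are then fixed, so at most $2^{\theta_m}$ points satisfy (i). For each $\xi$, at most one point satisfies (ii): the odd parts of two such points would be neighbours equivalent to the same sequence. So by $(*)_3$, $S_m$ meets each $m$-line in at most $2^{\theta_m}$ points.

*Stage D: the products.* By freeness choose $\eta\in Y\setminus\bigcup_mS_m$, and write $g^\xi=g^{\xi,\eta}$. Since (i) always fails and $\theta_{2n+1}\ge\kappa_{2n}$, the "otherwise" case of Stage B never occurs. Also the set
$$A_n=\{\alpha<\kappa_n:\alpha\preceq^{\mu,\eta}_n\eta(n)\}$$
has size at least $\theta_n$. Put $D^\xi_n=g^\xi_n[A_{2n}]$.

Let $\xi<\zeta<\mu$, $u\in\prod_nD^\xi_n$ and $v\in\prod_nD^\zeta_n$. Define $\nu\in Y$ by
$$\nu(2n)=(g^\xi_n)^{-1}(u(n)),\qquad \nu(2n+1)=v(n).$$
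Then $\nu(k)\le^{g^\xi,\eta}_k\eta(k)$ for all $k$. For even $k$ this holds because $\nu(k)\in A_k$. For odd $k$ it holds because the choice of $g^\zeta$ gives $\nu(k)\preceq^{\zeta,\eta}_k\eta(k)$, and $\xi<\zeta$.

Since (ii) fails, $(g^\xi,\eta)\in B$. By $(*)_1$, $(g^\xi,\nu)\in B$. That is, $u$ and $v$ are inequivalent. $\square_{2.2}$

**2.3 Claim.** Assume there is a $\Gamma$-free sequence, and let the infinite cardinals $\lambda_n$ increase to $\lambda$.

*Then* there are cardinals $\mu_n<\lambda$ with the following property. For every separating equivalence relation $E\in\Gamma$ on $\prod_n\mu_n$, some subtree of $\bigcup_m\prod_{n<m}\mu_n$ isomorphic to $\bigcup_m\prod_{n<m}\lambda_n$ has pairwise inequivalent branches. In particular, (C)$\Rightarrow$(A) in 0.2.

*Proof.* Let $\langle\theta_n,\kappa_n:n<\omega\rangle$ be $\Gamma$-free. Lowering $\theta_{n+1}$, we may assume $\theta_{n+1}=\kappa_n$. Choose $f:\omega\to\omega$ such that
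$$f(n)\ge2n+1,\qquad f(n+1)\ge f(n)+2,\qquad\theta_{f(n)-2n-1}\ge\lambda_n.$$
Let $\mu_n=\kappa_{f(n)}$. For $s\in\prod_{k<\ell}\lambda_k$ we choose, by induction on $\ell$, a set
$$P_s=\{t_s\}\times\prod_{n\ge\ell}D^s_n\subseteq\prod_n\mu_n,$$
where $t_s$ has length $\ell$ and $|D^s_n|=\kappa_{f(n)-2\ell}$. Begin with the whole product.

Given $P_s$, apply 2.2 to $E{\restriction}P_s$, transported by coordinatewise bijections. Use the subsequence with indices $f(n)-2\ell-1$ and $f(n)-2\ell$ for $n\ge\ell$. We get $\lambda_\ell$ pairwise apart subproducts of $P_s$, whose $n$-th factors have size at least $\theta_{f(n)-2\ell-1}$.

For $n=\ell$ this size is at least $\lambda_\ell$, so we can shrink the $\ell$-th factors to pairwise distinct singletons. For $n>\ell$ it equals $\kappa_{f(n)-2(\ell+1)}$, and we shrink the factors to exactly this size. The resulting sets are the $P_{s^\frown\langle\xi\rangle}$ for $\xi<\lambda_\ell$.

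The $t_s$ form the required tree, since each of its branches through $t_s$ lies in $P_s$. $\square_{2.3}$

## §3 Negative results

The following is a counterpart of 0.1(2) with an exact hypothesis. It completes the proof of 0.2.

**3.1 Claim.** Assume there is no $\Gamma$-free sequence. *Then* some separating equivalence relation $E\in\Gamma$ on ${}^\omega\lambda$ has exactly $\lambda$ classes.

*Proof.* Fix a set $C$ of uncountable cardinals, of order type $\omega$ and cofinal in $\lambda$. Consider strictly increasing functions $g:\omega\to C$ and $u:\omega\to\omega$. Put $\theta_0=\aleph_0$ and $\kappa_j=\theta_{j+1}=g(u(j))$.

Grouping the coordinates into the blocks $[0,u(0)]$, $(u(0),u(1)],\dots$ identifies $\prod_ng(n)$ with $\prod_j\kappa_j$. By assumption we can therefore write $\prod_ng(n)=\bigcup_jS^{g,u}_j$, where $S^{g,u}_j\in\Gamma$ meets each $u(j)$-line of ${}^\omega\lambda$ in at most $2^{\theta_j}$ points.

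For $n<\omega$ and $\theta\in C\cup\{\aleph_0\}$, let $R_{n,\theta}$ be the union of all $S^{g,u}_j$ with $u(j)=n$ and $\theta_j\le\theta$. At most $2^{\aleph_0}$ sets are involved. So $R_{n,\theta}\in\Gamma$, and it meets each $n$-line in at most $2^\theta$ points.

$(*)$ For every $\eta$ there are $\theta$ and $m$ such that $\eta\in R_{n,\theta}$ for all $n\ge m$.

[Why? Suppose not, and pick $g$ with $\eta\in\prod_ng(n)$. Since $\theta_j$ depends only on $g$ and $u{\restriction}j$, we can choose increasing $u(j)$ recursively so that $\eta\notin R_{u(j),\theta_j}$. Then $\eta$ lies in no $S^{g,u}_j$, a contradiction.]

Given $\eta$, take the least such $\theta$ and then the least $m$. For $n\ge m$, let $e_n$ be the order type of the set of $\alpha<\eta(n)$ such that changing $\eta(n)$ to $\alpha$ gives a member of $R_{n,\theta}$. Put
$$c(\eta)=\big(\theta,\ m,\ \eta{\restriction}m,\ \langle e_n:n\ge m\rangle\big).$$
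As $e_n<(2^\theta)^+$ and $\lambda$ is strong limit, $c$ takes at most $\lambda$ values. Its fibres are in $\Gamma$ by 0.6(a),(b), because $\lambda$ has only $\lambda$ bounded subsets.

Two neighbours with the same value of $c$ would differ at some $n\ge m$. They would be distinct members of $R_{n,\theta}$ on one $n$-line with the same $e_n$, which is impossible.

So the relation $c(\eta)=c(\nu)$ is separating and belongs to $\Gamma$. It has at least $\lambda$ classes, since the points of a line are pairwise neighbours. $\square_{3.1},\ \square_{0.2}$

## §4 Sufficient conditions, and $\aleph_\omega$

In this section $\Gamma$ is the class of absolute sets. By 0.2 it suffices to verify (B), and for this single generic sequences are enough.

**4.1 Claim.** Assume that for each $a\subseteq\lambda$ there are

- (a) a transitive $N\models\mathrm{ZFC}^-$ with $\lambda\in N$, a forcing $\mathbb M\in N$, and names $\dot a,\dot\eta\in N$;
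- (b) nonempty sets $A_k\subseteq\lambda$, all but finitely many of size $\ge2$;
- (c) for each $\eta\in\prod_kA_k$, an $N$-generic filter $G_\eta\subseteq\mathbb M$ with $\dot a[G_\eta]=a$ and $\dot\eta[G_\eta]=\eta$;

such that each set $\{\eta:p\in G_\eta\}$ is open in $\prod_kA_k$. *Then* (B) holds.

*Proof.* Suppose $E$ is absolute and separating, with classes $C_\alpha$ for $\alpha<\lambda$. By 0.6(a),(b) the relation "$\eta\in C_\alpha$" has one absolute definition, say with parameter $a$.

Take $\eta\in\prod_kA_k$, say $\eta\in C_\alpha$. Some $p\in G_\eta$ forces the corresponding statement about $\dot a,\dot\eta,\alpha$. By openness, $p\in G_\nu$ for some neighbour $\nu$ of $\eta$. So $\nu\in C_\alpha$, a contradiction. $\square_{4.1}$

**4.2 Definition.** A *one-dimensional $\theta$-witness* is a triple $(\mathbb Q,s,\chi)$ such that:

- (a) $\chi<\lambda$ and $\mathbb Q$ is a $\theta$-complete forcing;
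- (b) $s(q)\subseteq\chi$ has at least two elements, and $q'\le q$ implies $s(q')\subseteq s(q)$;
- (c) for each $Z\subseteq\chi$, densely many $q$ satisfy $s(q)\subseteq Z$ or $s(q)\cap Z=\emptyset$.

A witness $(\mathbb Q,s_1,s_2)$ of [Sh, 3.2] gives one: take $s=s_2$ and code pairs by ordinals. So does a $\theta$-complete nonprincipal ultrafilter on a cardinal below $\lambda$.

**4.3 Claim.** Assume there is a one-dimensional $\theta$-witness for every $\theta<\lambda$. *Then* (B) holds.

*Proof.* We use the diagonal Prikry forcing called $\mathbb Q_1$ in [Sh, §3]. Choose infinite cardinals $\theta_k$ increasing to $\lambda$ and $\theta_k^+$-witnesses $(\mathbb Q_k,s_k,\chi_k)$ with $\chi_k\le\theta_{k+1}$.

A condition of $\mathbb M$ is a pair $(t,q)$ with $t\in\bigcup_n\prod_{k<n}\chi_k$ and $q\in\prod_k\mathbb Q_k$. Let $(t',q')\le(t,q)$ if $t'\supseteq t$, the new values satisfy $t'(k)\in s_k(q(k))$, and $q'(k)\le q(k)$ for $k\ge|t'|$.

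Fix a dense open set $D$. Say that $q$ *accepts $t$ in $m$ steps* if every $(t',q)\le(t,q)$ with $|t'|=|t|+m$ is in $D$. This depends only on $q{\restriction}[|t|,\omega)$ and is preserved by strengthening $q$.

$(*)$ For all $q$ and $n$, some $q''\le q$ with $q''{\restriction}n=q{\restriction}n$ accepts every $t$ of length $\ge n$.

[Why? Go through these $t$ in turn. Whenever possible, strengthen the coordinates $\ge|t|$ so as to accept $t$. At most $\theta_k$ stems affect coordinate $k$, so lower bounds exist. Call the result $q'$. Every such $t$ accepted by an extension of $q'$ is accepted by $q'$.

Let $m(t)\le\infty$ be the least number of steps in which $q'$ accepts $t$. For $k\ge n$, strengthen $q'(k)$ to $q''(k)$ so that, for each $t$ of length $k$, the function $\alpha\mapsto m(t^\frown\langle\alpha\rangle)$ is constant on $s_k(q''(k))$. If the constant is finite then $q''$ accepts $t$, so $m(t)<\infty$. Hence if $m(t)=\infty$, the same is true of the stem of every extension of $(t,q'')$. This contradicts the density of $D$.]

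Given $a$, take $N_n\prec\mathcal H(\chi)$ for large regular $\chi$, with $|N_n|=\theta_n\subseteq N_n$ and $N_n\in N_{n+1}$. Let $N_0$ contain $a$, the data above, and some $q^0\in\prod_k\mathbb Q_k$. By $(*)$ and completeness, choose $q^{n+1}\le q^n$ in $N_{n+1}$, unchanged below $n$, which accepts all $t$ of length $\ge n$ for all dense open $D\in N_n$.

Let $A_k=s_k(q^{k+1}(k))$. For $\eta\in\prod_kA_k$, the conditions $(\eta{\restriction}m,q^n)$ with $m,n<\omega$ generate a filter generic over $\bigcup_nN_n$. After taking the transitive collapse, 4.1 applies. $\square_{4.3}$

The next model is of the kind Koepke [Ko] used for the free subset property: Prikry forcing followed by a product of Levy collapses. The auxiliary forcing in the proof is a variant of Magidor's Prikry forcing with interleaved collapses [Ma]. For the standard facts on Prikry forcing, collapses and normal ultrafilters see [Je].

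**4.4 Theorem.** Assume that in $V$, $U$ is a normal ultrafilter on a measurable cardinal $\kappa$. *Then* in a forcing extension $\kappa=\aleph_\omega$ is strong limit and (B) holds for $\lambda=\kappa$.

*Proof.* *Stage A: the model.* Let $\Lambda$ be the set of inaccessibles below $\kappa$, and let $\mathbb C(\gamma,\delta)=\mathrm{Col}(\gamma^+,{<}\delta)$. Let $\bar\delta=\langle\delta_n:n<\omega\rangle$ be a Prikry sequence from $\Lambda$, and put $\delta_{-1}=\omega$ and $V_1=V[\bar\delta]$. Over $V_1$, force with the full product $\mathbb C=\prod_n\mathbb C(\delta_{n-1},\delta_n)$, adding $H=\langle H_n:n<\omega\rangle$.

The forcing $\mathbb C$ is $\aleph_1$-complete. The product of its first $n+1$ factors has size $\delta_n$, and the rest is $\delta_n^+$-complete. So in $V_1[H]$ every subset of $\delta_n$ lies in $V_1[H_0,\dots,H_n]$, and $\kappa=\aleph_\omega$ is strong limit.

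Consequently each $a\subseteq\kappa$ in $V_1[H]$ has the form $\bigcup_n\dot a_n[H_0,\dots,H_n]$, where $\langle\dot a_n:n<\omega\rangle\in V_1$ and the name $\dot a_n$ is coded by a subset of $V_{\delta_n}$. Fix such a sequence and any $p^*\in\mathbb C$. It suffices to find $p\le p^*$ forcing the assumption of 4.1 for this $a$.

Below, $d$ ranges over finite increasing sequences from $\Lambda$, with $\max\langle\rangle=\omega$.

$(*)_1$ There are $f,f'\in V$ with $f(\bar\delta{\restriction}(n+1))=p^*(n)$ and $f'(\bar\delta{\restriction}(n+1))=\dot a_n$ for all $n$.

[Why? Fix Prikry names for the two sequences. Given a Prikry stem of length $n+1$, their $n$-th terms have fewer than $\kappa$ possible values, so a direct extension decides them. This defines $f,f'$. The sequence $\bar\delta$ eventually lies in the diagonal intersection of the measure one sets used. So the equations hold for large $n$, and we correct finitely many values.]

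We may assume that $f(d^\frown\langle\delta\rangle)\in\mathbb C(\max d,\delta)$ always.

*Stage B: an auxiliary forcing in $V$.* A *stem* is a sequence $\sigma=\langle(\alpha_k,\varepsilon_k,q_k):k<n\rangle$ such that

- $d(\sigma)=\langle\varepsilon_k:k<n\rangle$ is increasing in $\Lambda$;
- $\alpha_k<\varepsilon_k$ and $q_k\in\mathbb C(\varepsilon_{k-1},\varepsilon_k)$, where $\varepsilon_{-1}=\omega$.

Write $\sigma'\le\sigma$ if $\sigma'$ results from strengthening the $q_k$.

An *upper part* is a pair $(I,r)$, where $I\in U$, $I\subseteq\Lambda$, and $r(d,\alpha,\delta)\in\mathbb C(\max d,\delta)$ for all $d$ and all $\alpha<\delta$ in $\Lambda$ above $\max d$. An *$(I,r)$-step* from $\sigma$ appends a triple $(\alpha,\delta,r(d(\sigma),\alpha,\delta))$, where $\alpha<\delta$ are in $I$ and above $\max d(\sigma)$.

Say that $(I',r')$ *refines* $(I,r)$ if $I'\subseteq I$ and $r'\le r$ pointwise. Say that it does so *above $\sigma$* if this holds when restricted to ordinals above $\max d(\sigma)$ and to sequences $d\supseteq d(\sigma)$.

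Let $\mathbb M$ consist of all triples $(\sigma,I,r)$. Put $(\sigma',I',r')\le(\sigma,I,r)$ if $\sigma'\le\tau$ for some $\tau$ obtained from $\sigma$ by finitely many $(I,r)$-steps, and $(I',r')$ refines $(I,r)$ above $\sigma'$.

Fix a dense open $D\subseteq\mathbb M$. Say that $(I,r)$ *accepts $\sigma$ in $m$ steps* if $(\tau,I,r)\in D$ for every $\tau$ obtained from $\sigma$ by $m$ such steps. Acceptance is preserved by refinement above $\sigma$.

$(*)_2$ Every $(I,r)$ has a refinement which, for each stem $\sigma$, accepts some $\sigma'\le\sigma$.

[Why? Go through all stems in turn. At $\sigma$, if possible, choose $I_\sigma\in U$ and strengthen the current $r$, only at sequences $d\supseteq d(\sigma)$, so that $\sigma$ is accepted. Otherwise let $I_\sigma=I$. Take unions at limits. This is legitimate because at most $\max d$ stems affect $r(d,\alpha,\delta)$.

Let $r'$ be the result, and let $I'$ be the set of $\beta\in I$ which lie in $I_\sigma$ whenever $\max d(\sigma)<\beta$. Then:

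$(\dagger)$ any stem $\sigma$ accepted by a refinement of $(I',r')$ above $\sigma$ is accepted by $(I',r')$.

Call $\sigma$ *bad* if $(I',r')$ accepts no $\sigma'\le\sigma$. Let $\sigma$ be bad. By Rowbottom's theorem there is $J_\sigma\in U$ with $J_\sigma\subseteq I'$ such that either all or none of the stems obtained from $\sigma$ by one $(J_\sigma,r')$-step are bad.

Suppose none is. For each such step $(\alpha,\delta)$, choose a strengthening $\sigma'^\frown\langle(\alpha,\delta,q_{\alpha\delta})\rangle$ which is accepted, say in $m$ steps. There are fewer than $\kappa$ possibilities for $(\sigma',m)$, so by shrinking $J_\sigma$ we can make this pair constant. Replace $r'(d(\sigma),\alpha,\delta)$ by $q_{\alpha\delta}$. The resulting upper part accepts $\sigma'$ in $m+1$ steps. By $(\dagger)$, this contradicts the badness of $\sigma$.

So all are bad. Let $J\subseteq I'$ be the diagonal intersection of the $J_\sigma$. If $\sigma$ is bad, then every extension of $(\sigma,J,r')$ has a bad stem. But an extension in $D$ has an accepted stem, by $(\dagger)$. So there are no bad stems.]

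*Stage C: one upper part for many dense sets.* Still in $V$, take $N\prec\mathcal H(\chi)$ for large regular $\chi$, of size $\kappa$ and closed under sequences of length $<\kappa$, with $V_\kappa\cup\{U,f,f'\}\subseteq N$. The transitive collapse of $N$ fixes $f$, $f'$ and every member of $\mathbb M\cap N$. List the dense open sets in $N$ as $\langle D_\gamma:\gamma<\kappa\rangle$.

We build successively refining upper parts $(I_\gamma,r_\gamma)\in N$ for $\gamma<\kappa$.

- Let $I_0=\Lambda$ and $r_0(d,\alpha,\delta)=f(d^\frown\langle\delta\rangle)$.
- At $\gamma+1$, apply $(*)_2$ to $D_\gamma$ inside $N$, but keep the old values of $r_\gamma$ where $\max d\le\gamma$. The conclusion of $(*)_2$ still holds for stems with $\max d(\sigma)>\gamma$.
- At limits, intersect the sets and take unions of the values. A value at $d$ changes at most $\max d$ times, so these unions are conditions.

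Let $r^*$ be the pointwise union of all the $r_\gamma$, and let $I^*=\{\beta\in\Lambda:(\forall\gamma<\beta)\ \beta\in I_\gamma\}\in U$.

*Stage D: the generic filters.* In $V_1$ choose $k_0\ge1$ such that for all $k\ge k_0$, $\delta_k$ is both a member and a limit point of $I^*$. The forcing $\mathbb C(\delta_{k-1},\delta_k)$ has the $\delta_k$-chain condition. So for $k\ge k_0$ there is a two-element set $A_k\subseteq I^*\cap(\delta_{k-1},\delta_k)$ such that the conditions
$$r^*(\bar\delta{\restriction}k,\alpha,\delta_k),\qquad\alpha\in A_k,$$
have a common extension $p(k)$. For $k<k_0$ let $A_k=\{0\}$ and $p(k)=p^*(k)$. By the choice of $r_0$, we have $p\le p^*$.

Suppose $p\in H$ and $\eta\in\prod_kA_k$. Consider the conditions
$$\big(\langle(\eta(k),\delta_k,q_k):k<n\rangle,\ I_\gamma,\ r_\gamma\big)\qquad(n\ge k_0,\ \ \gamma\le\delta_{n-1},\ \ q_k\in H_k).$$
For $k\ge n$ we have $\eta(k),\delta_k\in I_\gamma$ and $r_\gamma(\bar\delta{\restriction}k,\eta(k),\delta_k)\in H_k$. So taking steps along $\eta$ and $\bar\delta$ stays within this family. It follows that the family is directed. Let $G_\eta$ be the filter it generates in $\mathbb M\cap N$.

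To see that $G_\eta$ meets $D_\gamma$, take $n\ge k_0$ with $\delta_{n-1}>\gamma$. Consider the tuples $\langle q_k:k<n\rangle$ for which $(I_{\gamma+1},r_{\gamma+1})$ accepts the displayed stem. By Stage C they form a dense set, and this set lies in $V$. So one of them is in $H_0\times\dots\times H_{n-1}$. Finitely many steps along $\eta$ and $\bar\delta$ then give a member of $G_\eta\cap D_\gamma$.

From $G_\eta$ one reads off $\eta$, $\bar\delta$ and the $H_k$, and then $a$ by using $f'$. So there are names $\dot a,\dot\eta$ as required. Finally, a displayed condition of length $n$ belongs to $G_\nu$ whenever $\nu{\restriction}n=\eta{\restriction}n$. Thus 4.1 applies to the transitive collapse of $N$. $\square_{4.4}$

*Proof of 0.3.* Parts (1) and (2) follow from 4.3 and 4.4, by 0.2 and 1.1.

For (3) it remains to prove the lower bound. Suppose $\aleph_\omega$ is strong limit and satisfies the conclusion of 0.1(1). By 0.1(2), every algebra on $\aleph_\omega$ with countably many functions has an infinite free subset. By Koepke's theorem [Ko], this implies that there is an inner model with a measurable cardinal. $\square_{0.3}$

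## §5 On Silver's dichotomy

We now drop the assumption that $E$ is separating. The reduction to the separating case follows the graph-theoretic approach of [KST] and [Mi], brought to this setting in [DS]. We use two facts from [DM]: ${}^\omega\lambda$ is homeomorphic to $\prod_n\lambda_n$ whenever the $\lambda_n$ increase to $\lambda$, and every $\lambda$-Borel set is $\lambda$-analytic.

**5.1 Conclusion.** Assume that $E$ is an equivalence relation on ${}^\omega\lambda$ with more than $\lambda$ classes, and that either

- (a) the complement of $E$ is $\lambda$-analytic and (C) holds for the absolute sets, or
- (b) $E$ is $\lambda$-Borel and (C) holds for the $\lambda$-Borel sets.

*Then* there is a continuous map of ${}^\omega\lambda$ into itself taking distinct points to inequivalent points. In particular, $E$ has $2^\lambda$ classes.

*Proof.* Fix $\lambda_n$ increasing to $\lambda$, and let $\mu_n$ be as in 2.3. Transport $E$ to $Z=\prod_n\lambda_n$. Its complement is the projection of a closed set $F\subseteq Z^3$. It suffices to find a continuous $h:\prod_n\mu_n\to Z$ taking neighbours to inequivalent points, for then 2.3 applies to the pullback of $E$.

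An *$n$-configuration* consists of points $x_s\in Z$ for $s\in\prod_{k<n}\mu_k$, together with points $z_{st}$ satisfying $(x_s,x_t,z_{st})\in F$ whenever $s,t$ differ in exactly one place. Its *trace* is obtained by restricting all these points to $n$. There are fewer than $\lambda$ traces for each $n$.

Call a trace *large* if, for every set of at most $\lambda$ classes, some configuration with this trace has all its points $x_s$ outside these classes. The trace for $n=0$ is large. An $(n+1)$-trace *extends* an $n$-trace if its entries indexed by $s^\frown\langle\alpha\rangle$ and by $(s^\frown\langle\alpha\rangle,t^\frown\langle\alpha\rangle)$ extend the entries indexed by $s$ and by $(s,t)$.

$(*)$ Every large trace has a large extension.

[Why? Otherwise a single set $S$ of at most $\lambda$ classes shows that none of the extensions is large. By induction on $\alpha<\mu_n$, choose configurations $\langle x^\alpha_s,z^\alpha_{st}\rangle$ with the given trace, avoiding $S$ and all classes used earlier. Put $x_{s^\frown\langle\alpha\rangle}=x^\alpha_s$ and keep the witnesses $z^\alpha_{st}$. For $\alpha\ne\beta$ the points $x^\alpha_s,x^\beta_s$ are inequivalent, so the remaining witnesses exist. This $(n+1)$-configuration avoids $S$ and its trace extends the given one, a contradiction.]

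Choose a sequence of large traces, each extending the previous one. Let $h(\eta)$ be the union of the entries indexed by the $\eta{\restriction}n$. Then $h$ is continuous. If $\eta,\nu$ are neighbours, the entries indexed by $(\eta{\restriction}n,\nu{\restriction}n)$ for large $n$ have a union $z$. Since $F$ is closed, $(h(\eta),h(\nu),z)\in F$. $\square_{5.1}$

**5.2 Question.**

1) Does 5.1 hold without assuming (C)?

2) When (C) fails for the $\lambda$-Borel sets, can the relation in 3.1 always be taken very nice?

## References

[DM] V. Dimonte and L. Motto Ros, *Generalized descriptive set theory at singular cardinals of countable cofinality*, arXiv:2511.16188.

[DS] V. Dimonte (joint work with X. Shi), *Silver dichotomy for countable cofinalities*, lecture slides, August 24, 2018, archive.illc.uva.nl/KNAW2018/Dimonte_slides.pdf.

[Je] T. Jech, *Set Theory*, third edition, Springer, 2003.

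[KST] A. S. Kechris, S. Solecki and S. Todorčević, *Borel chromatic numbers*, Adv. Math. 141 (1999), 1–44.

[Ko] P. Koepke, *The consistency strength of the free-subset property for $\omega_\omega$*, J. Symbolic Logic 49 (1984), 1198–1204.

[Ma] M. Magidor, *On the singular cardinals problem I*, Israel J. Math. 28 (1977), 1–31.

[Mi] B. D. Miller, *The graph-theoretic approach to descriptive set theory*, Bull. Symbolic Logic 18 (2012), 554–575.

[Mo] Y. N. Moschovakis, *Descriptive Set Theory*, second edition, American Mathematical Society, 2009.

[Sh] S. Shelah, *On nice equivalence relations on ${}^\lambda2$*, Arch. Math. Logic 43 (2004), 31–64. Numbering refers to arXiv:math/0009064.
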